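\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}
\newtheorem{PAR}[THM]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sS}{\mathcal{S}^{\Delta^{\mathrm{op}}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Tfib}{Tfib}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\colim}{colim}

\title{When do simplicial objects form a model category?}
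\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $\cS$ be a category with finite limits and countable coproducts. We determine when a weak factorization system of projective type on $\cS$ lifts to a model structure on simplicial objects whose weak equivalences are tested by left exact functors to sets or to topoi. This happens if and only if collapsing a sum of intervals of growing length is a weak equivalence. No smallness hypothesis is needed. The existence theorems of Quillen, of H\"ormann, and of Gambino, Henry, Sattler and Szumi\l o for such $\cS$ are special cases. If weak equivalences are tested on all projectives, the model structure exists precisely if the algebraic theory of each projective is congruence $n$-permutable for some $n$. The results also hold for $\infty$-categories, and give resolution model structures without a cogroup hypothesis. Finally, we exhibit a variety of algebras for which no choice of weak equivalences works.

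\tableofcontents

\section{Introduction}

Let $\cS$ be a category with enough projectives. Quillen \cite[II.4]{Qui} tests fibrations and weak equivalences of simplicial objects in $\cS$ by means of the functors $\Hom(P,-)$ with $P$ projective. He obtains a model category in two cases: if there are small projective generators, and if every simplicial object is fibrant. The two cases have different proofs, and they reappear in later extensions such as \cite[Theorem 6.3]{CH}. H\"ormann \cite{Hor} views the construction as the lifting of a weak factorization system from $\cS$ to $\sS$ and asks when the result is a model category. He adds the case of split epimorphisms in an extensive category whose objects are sums of small ones. Gambino, Henry, Sattler and Szumi\l o \cite{GHSS} treat the extensive case without smallness by yet another method, based on the equivalence extension property. All of these are sufficient conditions.

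In this article we give a necessary and sufficient one. It applies to every weak factorization system of projective type on a category with finite limits and countable coproducts, with weak equivalences tested by left exact functors to sets or to topoi. Let $J_n$ be the zigzag $0\to 1\leftarrow 2\to\cdots$ with $n$ edges. We show (Theorem~\ref{MAIN}) that \emph{the model structure exists if and only if the projection
\[ A\amalg\coprod_{n\ge1}J_n\otimes Q_n\longrightarrow A\amalg\coprod_{n\ge1}Q_n \]
is a weak equivalence for every object $A$ and all projectives $Q_1,Q_2,\dots$}. Each summand of this morphism is a homotopy equivalence. The only obstruction to a model structure is therefore that homotopies may have unbounded length. In each of the known cases the condition is checked in a few lines.

If weak equivalences are tested on \emph{all} projectives, the condition becomes purely algebraic (Theorem~\ref{PERM}). It holds if and only if, for each projective $P$, the natural operations on $\Hom(P,-)$ form a congruence $n$-permutable theory for some $n$. The case $n=2$ is the Mal'cev condition, which corresponds to all simplicial objects being fibrant \cite{CKP}. Thus that hypothesis of Quillen is the first member of a sequence of conditions which together are also necessary.

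The proofs work equally for $\infty$-categories. This yields the resolution model structures of Dwyer, Kan and Stover \cite{DKS} and Bousfield \cite{Bou} over a proper model category without assuming that the projectives are cogroups (Theorem~\ref{RES}). It also determines when geometric realization is compatible with the infinite products occurring in an infinitary algebraic theory. Balderrama and Pstr\k{a}gowski \cite{BP} base their treatment of such theories on the Mal'cev condition, which is sufficient for this compatibility.

We do not treat weak factorization systems that are not of projective type, and we do not classify model structures whose weak equivalences are not tested by left exact functors. Section~\ref{COUNTER} shows that allowing arbitrary weak equivalences does not lead to an unconditional theorem, even for locally presentable $\cS$.

The proof has two parts. First, every weak equivalence of simplicial sets is reached from homotopy equivalences in a \emph{bounded} number of formal steps. Here we adapt the bisimplicial argument for Kan's functor $\Ex$ given in \cite[\S3.1]{Cis}. The formal steps themselves are familiar from \cite{Rez,Voe}. Second, we replace the small object argument by the construction of a hypercovering, one dimension at a time, which becomes stationary in each degree.

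\section{Weak factorization systems of projective type}

\begin{PAR}
Throughout, $\cS$ is a category or an $\infty$-category with finite limits and countable coproducts. We write $\Hom(A,B)$ for the set or space of morphisms and $[A,B]$ for its set of components. A map of spaces is called \emph{surjective} if it is so on $\pi_0$. In an $\infty$-topos, surjective means effective epimorphism. We write $\lambda\,\Box\,\rho$ if every commutative square from $\lambda$ to $\rho$ has a diagonal filler.

A \emph{model structure} consists of classes $\Cof,\Fib,\cW$ such that $\cW$ satisfies 2-out-of-3 and is closed under retracts, and such that $(\Cof\cap\cW,\Fib)$ and $(\Cof,\Fib\cap\cW)$ are weak factorization systems. For $\infty$-categories this notion is due to Mazel-Gee \cite{MG}. As in \cite{Hor}, we do not require further colimits. For an ordinary category with finite limits and colimits it is Quillen's notion of closed model category.
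\end{PAR}

\begin{DEF}
Let $\cR$ be a class of morphisms of $\cS$. An object $P$ is {\bf projective} if $[P,f]$ is surjective for all $f\in\cR$. We say that $\cR$ is {\bf of projective type} if
\begin{enumerate}
\item $f\in\cR$ whenever $[P,f]$ is surjective for all projectives $P$;
\item every object is the target of a morphism in $\cR$ with projective source.
\end{enumerate}
\end{DEF}

Then $\cR$ is the right class of a weak factorization system whose left class $\cL$ consists of the retracts of morphisms $A\to A\amalg P$ with $P$ projective, cf.\ \cite[\S3]{Hor}. We fix such a system. The class $\cR$ is closed under composition, base change and retracts, and $gf\in\cR$ implies $g\in\cR$. Coproducts of projectives are projective.

\begin{PAR}
Objects of $\cS$ are regarded as constant simplicial objects. For a countable simplicial set $K$ and $X\in\sS$ put $(K\otimes X)_n=\coprod_{K_n}X_n$. If $K\subset K'$, then $K\otimes X\to K'\otimes X$ is degreewise a coproduct injection, so push-outs along it exist.

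For finite $K$ there is an object $X(K)$ of $\cS$ with $\Hom(A,X(K))\simeq\Hom(K\otimes A,X)$. It is built by finite limits from the $X_n=X(\Delta_n)$ with $n\le\dim K$. The functor $K\otimes-$ then has the right adjoint $X\mapsto X^K:=X(K\times\Delta_\bullet)$.
\end{PAR}

\begin{PAR}\label{FIB}
For $f:X\to Y$ in $\sS$ and finite simplicial sets $K\subset K'$ consider
\begin{equation}\label{MATCH} X(K')\longrightarrow X(K)\times_{Y(K)}Y(K'). \end{equation}
We call $f$ a {\bf fibration} if \eqref{MATCH} is in $\cR$ for all horns $\Lambda_{n,k}\subset\Delta_n$, $n\ge1$. We call it a {\bf trivial fibration} if this holds for all $\partial\Delta_n\subset\Delta_n$, $n\ge0$. These classes are denoted by $\Fib$ and $\Tfib$, and $\Cof:={}^\Box\Tfib$. They are the transported classes of \cite[\S4]{Hor}.

An anodyne inclusion of finite simplicial sets is a retract of a finite composite of push-outs of horns. Hence \eqref{MATCH} is in $\cR$ if $f\in\Tfib$, or if $f\in\Fib$ and $K\subset K'$ is anodyne. In these cases $(K\otimes P\to K'\otimes P)\,\Box\,f$ for every projective $P$. In particular $\Tfib\subset\Fib$. By the push-out product property of simplicial sets, for $f\in\Fib$ the morphism $X^{K'}\to X^K\times_{Y^K}Y^{K'}$ is a fibration, which is trivial if $f$ is trivial or $K\subset K'$ is anodyne. This is the sense in which our model structures are simplicial.
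\end{PAR}

The first factorization always exists, by an argument of Quillen.

\begin{LEMMA}\label{SKEL}
Every morphism $X\to Y$ factors as a cofibration followed by a trivial fibration.
\end{LEMMA}
\begin{proof}
Put $Z^0=X$. Given $Z^n\to Y$, choose $Q\to Z^n(\partial\Delta_n)\times_{Y(\partial\Delta_n)}Y_n$ in $\cR$ with $Q$ projective, and let $Z^{n+1}\to Y$ be obtained by attaching $\Delta_n\otimes Q$ along $\partial\Delta_n\otimes Q$. This changes nothing in degrees $<n$. Hence $Z=\colim Z^n$ exists, and $X\to Z$ is a cofibration. The chosen morphism factors through $Z_n$, so $Z\to Y$ is a trivial fibration.
\end{proof}

\begin{DEF}\label{TEST}
A {\bf test family} is a class $\Phi$ of functors $\varphi:\cS\to\cX_\varphi$ to hypercomplete $\infty$-topoi (possibly in a larger universe) which preserve finite limits, such that $f\in\cR$ if and only if $\varphi(f)$ is surjective for all $\varphi\in\Phi$.

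A morphism $f$ in $\sS$ is a {\bf weak equivalence} if $|\varphi f|$ is an equivalence for all $\varphi\in\Phi$. Here $\varphi$ is applied degreewise and $|-|$ is the colimit over $\Delta^{\mathrm{op}}$. The class of weak equivalences is denoted by $\cW$.
\end{DEF}

\begin{EX}
\begin{enumerate}
\item Let $\mathcal P$ be a class of projectives such that the morphisms $\emptyset\to P$, $P\in\mathcal P$, generate $\cL$. The functors $\Hom(P,-)$ form a test family. For an ordinary category, $\cW$ consists of those $f$ for which all $\Hom(P,f)$ are weak equivalences of simplicial sets. This is the situation of \cite[\S5]{Hor}.
\item A Grothendieck topos is the category of discrete objects of its $\infty$-topos of hypercomplete sheaves. So we may use left exact functors from an ordinary category to Grothendieck topoi. Then $\cW$ is the preimage of the local weak equivalences of simplicial sheaves \cite[6.5.2.14]{HTT}.
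\end{enumerate}
\end{EX}

We fix a test family. Let $J_n$ be the nerve of the poset $0<1>2<\cdots$ with elements $0,\dots,n$. A {\bf homotopy of length $n$} is a morphism $J_n\otimes X\to Y$. By inserting constant homotopies, every finite chain of simplicial homotopies can be written in this form. A {\bf homotopy equivalence}, of simplicial objects or of simplicial sets, is a morphism having an inverse up to such homotopies.

\begin{LEMMA}\label{W}
\begin{enumerate}
\item $\cW$ satisfies 2-out-of-3, is closed under retracts, and contains the homotopy equivalences.
\item If a morphism of bisimplicial objects is in $\cW$ for each fixed value of one of the two indices, then its diagonal is in $\cW$.
\item $\Tfib=\Fib\cap\cW$, and $\cW$ is stable under pull-back along fibrations.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Each $\varphi$ commutes with the formation of $X(K)$ and $X^K$, and so preserves homotopies. Homotopic morphisms have homotopic realizations, which gives 1. Statement 2 holds because $\Delta^{\mathrm{op}}$ is sifted. The functors $\varphi$ preserve and jointly reflect fibrations and trivial fibrations, so 3 follows from \ref{CITED} and Proposition~\ref{APP} in the appendix.
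\end{proof}

\section{Homotopy invariance of coproducts}

\begin{DEF}
For an object $A$ and projectives $Q_1,Q_2,\dots$ of $\cS$ we call the projection
\[ A\amalg\coprod_{n\ge1}J_n\otimes Q_n\longrightarrow A\amalg\coprod_{n\ge1}Q_n \]
a {\bf collapse}. The {\bf interval condition} says that every collapse is in $\cW$.
\end{DEF}

In this section we assume the interval condition. The test functors need not preserve any colimits.

\begin{PROP}\label{SUM}
Let $X\in\sS$, let $(Q_i)$ be a countable family of projectives, and let $K_i\to K_i'$ be weak equivalences of countable simplicial sets. Then
\[ X\amalg\coprod_iK_i\otimes Q_i\longrightarrow X\amalg\coprod_iK_i'\otimes Q_i \]
is in $\cW$.
\end{PROP}
\begin{proof}
For a family $K=(K_i)$ write $\Gamma(K)=X\amalg\coprod_iK_i\otimes Q_i$. Call a class of maps of countable simplicial sets \emph{admissible} if $\Gamma(u)\in\cW$ for all $X$, all $(Q_i)$, and all families $u=(u_i)$ of maps in the class. There are three rules.
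\begin{enumerate}
\item[(a)] The countable disjoint unions of maps in an admissible class form an admissible class. To see this, repeat the $Q_i$.
\item[(b)] Consider the maps of bisimplicial sets which lie in a given admissible class for each fixed value of the first index. By Lemma~\ref{W}, 2., their diagonals form an admissible class. The same holds for the second index.
\item[(c)] If, in a class of commutative triangles, two specified sides range over admissible classes, then so does the third.
\end{enumerate}
An infinite union of admissible classes is not a priori admissible. So we may use the rules only a fixed number of times, independently of the maps under consideration.

\emph{Step 1. The homotopy equivalences form an admissible class.} For arbitrary integers $\ell(i)\ge1$, the projection
\[ \Gamma\bigl((J_{\ell(i)}\times K_i)_i\bigr)\to\Gamma(K) \]
is the diagonal of a bisimplicial morphism whose $p$-th row is the collapse with $A=X_p$ and with the projectives $\coprod_{\ell(i)=n}(K_i\otimes Q_i)_p$, $n\ge1$. So it is in $\cW$. The inclusions of the two ends are sections of it. Consequently, if $u_i$ and $v_i$ are homotopic for each $i$, by homotopies of whatever lengths, then $|\varphi\Gamma(u)|$ and $|\varphi\Gamma(v)|$ are homotopic for all $\varphi$. The claim follows.

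\emph{Step 2. The maps $K\to\Ex^kK$, for all countable $K$ and all $k$, form an admissible class.} We first recall that $\Sd^k\Delta_q\to\Delta_0$ is a homotopy equivalence. The subdivision of the nerve of a finite poset is the nerve of its poset of non-empty chains. By induction it suffices to show that $\Sd f$ and $\Sd g$ are homotopic whenever $f\le g$ are monotone maps of finite posets. Changing the values one at a time, starting from the maximal elements, we may assume that $f$ and $g$ differ at only one element. Then $f(c)\cup g(c)$ is a chain for every chain $c$, and $f(c)\subset f(c)\cup g(c)\supset g(c)$ is the required homotopy.

Now consider the following commutative diagram of bisimplicial sets in $(p,q)$, induced by the projections and the last vertex map $\Sd^k\Delta_q\to\Delta_q$:
\[ \xymatrix{ K_q\ar[r]\ar[d] & \Hom(\Delta_p\times\Delta_q,K)\ar[d] & K_p\ar[l]\ar@{=}[d]\\
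(\Ex^kK)_q\ar[r] & \Hom(\Delta_p\times\Sd^k\Delta_q,K) & K_p\ar[l] } \]
For fixed $q$, the horizontal maps on the right are $K\to K^{\Delta_q}$ and $K\to K^{\Sd^k\Delta_q}$. These are homotopy equivalences. For fixed $p$, the horizontal maps on the left are $K\to K^{\Delta_p}$ and its image under $\Ex^k$. These are homotopy equivalences too, since $\Ex^k$ preserves products and receives a natural map from the identity, and so preserves homotopies. By Step 1 and (b), the diagonals of each of the four horizontal maps range over an admissible class. By (c), the same is true of the middle vertical map, and then of the left one.

\emph{Step 3. The maps $K\to\Ex^\infty K$ form an admissible class.} For a sequence $L^0\subset L^1\subset\cdots$ of countable simplicial sets with union $L$, consider the Bousfield--Kan construction
\[ H(L^\bullet)_{p,q}=\coprod_{k_0\le\dots\le k_p}L^{k_0}_q\longrightarrow L_q. \]
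For fixed $q$, its fibre over $x\in L_q$ is the nerve of the poset $\{k\mid x\in L^k_q\}$, which has a least element. By Step 1, (a) and (b), the diagonals of these maps form an admissible class. Apply this to the constant sequence $K$ and to the sequence $\Ex^kK$. For fixed $p$, the map $H(K)\to H(\Ex^\bullet K)$ is a countable disjoint union of maps as in Step 2. So its diagonal ranges over an admissible class as well, and we conclude by (c).

\emph{Step 4.} If $u$ is a weak equivalence, then $\Ex^\infty u$ is a weak equivalence of Kan complexes, hence a homotopy equivalence. The proposition follows from Steps 1 and 3 and (c).
\end{proof}

\begin{PROP}\label{GLUE}
Assume moreover that the maps $K_i\to K_i'$ are injective. Then every push-out $X\to X'$ of
\[ Y:=\coprod_iK_i\otimes Q_i\longrightarrow Y':=\coprod_iK_i'\otimes Q_i \]
is in $\cW$.
\end{PROP}
\begin{proof}
Form the double mapping cylinder of $X\leftarrow Y\to Y'$ in a new simplicial direction:
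\[ B'_{p,q}=X_q\amalg_{Y_q}(\Delta_1\otimes Y_q)_p\amalg_{Y_q}Y'_q\;\simeq\; X_q\amalg Y_q^{\amalg p}\amalg Y'_q. \]
Let $B$ be the same construction with $Y$ in place of $Y'$. The morphism $B\to B'$ lies over $X\to X'$. For fixed $p$ it is in $\cW$ by Proposition~\ref{SUM}.

For fixed $q$, the morphism $B_{\bullet,q}\to X_q$ is the projection of a mapping cylinder onto its end, and so is a homotopy equivalence. Write $Y'_q=Y_q\amalg N_q$. Then $B'_{\bullet,q}\to X'_q$ is the sum of this projection and the identity of $N_q$, and is a homotopy equivalence as well. Now take diagonals and apply Lemma~\ref{W}.
\end{proof}

\section{The existence theorem}

\begin{THM}\label{MAIN}
Let $\cS$ be a category or an $\infty$-category with finite limits and countable coproducts, equipped with a weak factorization system of projective type and a test family. The classes $\Cof$, $\Fib$ and $\cW$ defined in \ref{FIB} and \ref{TEST} form a model structure on $\sS$ if and only if the interval condition holds. The model structure is then right proper and simplicial.
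\end{THM}

Cofibrations and fibrations determine a model structure. So any two test families satisfying the interval condition define the same weak equivalences.

\begin{EX}\label{EXAMPLES}
\begin{enumerate}
\item Suppose that $\colim_N\varphi(\coprod_{n\le N}B_n)\simeq\varphi(\coprod_nB_n)$ for all $\varphi$ and all sequences $(B_n)$. This holds for $\varphi=\Hom(P,-)$ if $P$ is $\N$-small. The image of a collapse under $\varphi$ is then a sequential colimit of homotopy equivalences, so the interval condition holds. We recover Quillen's theorem for small generators and the model structures of \cite[Theorems 5.4.1 and 6.1]{Hor}. The case in which all objects are fibrant is contained in Theorem~\ref{PERM}.

\item Let $\cS$ be an ordinary category whose countable coproducts are disjoint and stable under pull-back, and let $\cR$ be the class of split epimorphisms. Let $\varphi$ be the Yoneda embedding into sheaves for the topology of countable coproduct decompositions. It is a test functor, because sections over the summands assemble to a section. It preserves countable coproducts, so the interval condition holds, the $J_n$ being contractible. This gives the effective model structure of \cite{GHSS}.

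\item Suppose that $\cS$ has all coproducts and satisfies the interval condition, and let $I$ be a small category. Give $\cS^I$ the pointwise class $\cR$ and the pointwise test family. Its projectives are the retracts of sums of free diagrams on projectives, and so are pointwise projective. Every collapse in $\cS^I$ is therefore pointwise a collapse. Thus the model structure on $\sS$, whenever it exists, extends to projective model structures on all diagram categories.

\item Let $\cS$ be the category of compact Hausdorff spaces, with the surjections and the forgetful functor. Take $A=\emptyset$ and let all $Q_n$ be points. The collapse is the degreewise Stone--\v Cech compactification of $\coprod_{n\ge1}J_n\to\N_{\ge1}$. The function taking the vertex $i$ of $J_n$ to $i/n$ extends continuously. Over a free ultrafilter it is constant along edges and takes both values $0$ and $1$. This fibre is disconnected, so the model structure does not exist.
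\end{enumerate}
\end{EX}

The main step of the proof is the construction of fibrant replacements. It uses the finite weakly contractible simplicial sets $C_{n,k}$ and $D_{n,k}$ of \ref{DISCS}, for which $\partial\Delta_n\subset C_{n,k}$ and $C_{n,k}\cup_{\partial\Delta_n}\Delta_n\subset D_{n,k}$.

\begin{LEMMA}\label{REPL}
Assume the interval condition. Every morphism $X\to Y$ with $Y$ fibrant factors as $X\to Z\to Y$ with $Z$ fibrant and $X\to Z$ in $\cW$.
\end{LEMMA}
\begin{proof}
We construct a commutative diagram over $Y$
\[ \xymatrix{ X=Z^0\ar[r]\ar@{=}[d] & Z^1\ar[r]\ar[d] & Z^2\ar[r]\ar[d] & \cdots\\
X=X^0\ar[r] & X^1\ar[r] & X^2\ar[r] & \cdots } \]
The upper row will converge to $Z$, while the lower row keeps track of the homotopy type. Given $Z^n\to X^n\to Y$, choose for each $k\ge0$ a projective $Q_k$ and a morphism in $\cR$
\[ Q_k\longrightarrow M_k:=Z^n(\partial\Delta_n)\times_{X^n(\partial\Delta_n)}X^n(C_{n,k}). \]
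It corresponds to a morphism of arrows from $(\partial\Delta_n\to C_{n,k})\otimes Q_k$ to $(Z^n\to X^n)$. Define the arrow $Z^{n+1}\to X^{n+1}$ as the push-out along
\[ \coprod_k(\partial\Delta_n\to C_{n,k})\otimes Q_k\longrightarrow\coprod_k(\Delta_n\to D_{n,k})\otimes Q_k. \]
The inclusions $C_{n,k}\subset D_{n,k}$ are anodyne. Hence $X^n\to X^{n+1}$ is in $\cW$ by Proposition~\ref{GLUE}. Since $Y$ is fibrant, $X^n\to Y$ extends to $X^{n+1}$ by \ref{FIB}.

The morphism $Z^n\to Z^{n+1}$ is invertible in degrees $<n$. So $Z=\colim Z^n$ exists, maps to $Y$, and this colimit is preserved by every $\varphi$. Moreover $Z(\partial\Delta_n)=Z^n(\partial\Delta_n)$ and $Z_n=Z^{n+1}_n$.

Fix $\varphi\in\Phi$ and put $F=\colim_n|\varphi X^n|$, the colimit being formed in $\cX_\varphi$. All morphisms $|\varphi X^n|\to F$ are equivalences. The diagram gives a morphism from $\varphi Z$ to the constant object $F$. We claim that it is a trivial fibration, that is, that
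\[ \varphi Z_n\longrightarrow U:=\varphi Z(\partial\Delta_n)\times_{F(\partial\Delta_n)}F \]
is surjective for all $n$.

Apply Proposition~\ref{APP}, 1.\ to $\varphi X^n$, and pull back along $\varphi Z^n(\partial\Delta_n)\to\varphi X^n(\partial\Delta_n)$. This shows that $\coprod_k\varphi M_k\to U$ is surjective, and hence so is $\coprod_k\varphi Q_k\to U$. It remains to factor each $\varphi Q_k\to U$ through $\varphi Z_n$. The attached cells define a morphism
\[ Q_k\to Z^{n+1}(\Delta_n)\times_{X^{n+1}(\Delta_n)}X^{n+1}(D_{n,k}). \]
By the commutativity of the push-out square, $\varphi Q_k\to U$ is the resulting composite
\[ \varphi Q_k\to\varphi Z(\Delta_n)\times_{F(\Delta_n)}F(D_{n,k})\to\varphi Z(\partial\Delta_n)\times_{F(\partial\Delta_n)}F(C_{n,k}). \]
The diagonals identify $F$ with $F(\Delta_n)$, $F(C_{n,k})$ and $F(D_{n,k})$, compatibly with restriction. Under these identifications the second morphism is $\varphi Z_n\to U$. This proves the claim.

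It follows that $|\varphi Z|\to F$ is an equivalence (\ref{CITED}), and hence so is $|\varphi X|\to|\varphi Z|$. Since constant objects are fibrant, $\varphi Z$ is fibrant. As this holds for all $\varphi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
The vertices $0\in J_n$ define a section of each collapse. By \ref{FIB} this section has the left lifting property with respect to $\Fib$. If the model structure exists, the section is therefore in $\cW$, and so is the collapse.

Conversely, assume the interval condition. We first factor any $X\to Y$ as a weak equivalence followed by a fibration. By Lemma~\ref{REPL} choose a weak equivalence $Y\to\widehat Y$ with $\widehat Y$ fibrant, and then a factorization $X\to Z\to\widehat Y$ as in that lemma. By \ref{FIB}, in the path object factorization
\[ Z\longrightarrow Z':=Z\times_{\widehat Y}\widehat Y^{\Delta_1}\longrightarrow\widehat Y \]
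the first morphism is a section of a trivial fibration and the second is a fibration. By Lemma~\ref{W}, 3.\ the projection $Y\times_{\widehat Y}Z'\to Z'$ is in $\cW$. Hence $X\to Y\times_{\widehat Y}Z'\to Y$ is a factorization of the required kind.

Applying Lemma~\ref{SKEL} to its first morphism, and using $\Tfib=\Fib\cap\cW$, we obtain a factorization into $\Cof\cap\cW$ and $\Fib$. The other factorization is Lemma~\ref{SKEL} itself, and all three classes are closed under retracts.

It remains to show $i\,\Box\,p$ for $i:A\to B$ in $\Cof\cap\cW$ and $p\in\Fib$. After pulling back $p$ to $B$, we are given a factorization $A\to X\to B$ of $i$ with $X\to B$ a fibration, and we need a section under $A$. Factor $A\to X$ as a weak equivalence $A\to X'$ followed by a fibration. Then $X'\to B$ lies in $\Fib\cap\cW=\Tfib$, so it has a section under $A$. Compose this section with $X'\to X$.

The last assertion of the theorem follows from Lemma~\ref{W}, 3.\ and \ref{FIB}.
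\end{proof}

\section{Permutable theories}

\begin{PAR}
A finitary algebraic theory is {\bf $n$-permutable} if, for any two congruences $\alpha,\beta$ on any of its algebras, the relational products $\alpha\beta\alpha\cdots$ and $\beta\alpha\beta\cdots$ with $n$ factors agree. They are then equal to the join $\alpha\vee\beta$. By the theorem of Hagemann and Mitschke \cite{HM}, this holds if and only if there are ternary operations $t_1,\dots,t_{n-1}$ with
\begin{equation}\label{HMID}
t_1(x,y,y)=x,\qquad t_i(x,x,y)=t_{i+1}(x,y,y),\qquad t_{n-1}(x,x,y)=y.
\end{equation}
For $n=2$ this is a Mal'cev operation, such as $xy^{-1}z$ in a group.

For an object $P$ let $\T_P$ be the theory whose set of $k$-ary operations is $[P,P^{\amalg k}]$. The set $[P,B]$ is a $\T_P$-algebra, naturally in $B$, and $[P,P^{\amalg k}]$ is the free algebra on $k$ generators. We call $P$ {\bf permutable} if $\T_P$ is $n$-permutable for some $n$. This property depends only on the homotopy category of $\cS$.

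A \emph{path of length $m$} in a simplicial set or reflexive graph is a map from $J_m$.
\end{PAR}

\begin{LEMMA}\label{DIAM}
For an object $P$ the following are equivalent.
\begin{enumerate}
\item $P$ is permutable.
\item There is an $m$ such that, for all $X\in\sS$, any two vertices in the same component of the simplicial set $[P,X]$ are joined by a path of length $m$.
\item There is an $m$ such that, for all $k$, the end points of $J_k$ are joined in $[P,J_k\otimes P]$ by a path of length $m$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
$1\Rightarrow2$. Let $\T_P$ be $n$-permutable, and let $\alpha,\beta$ be the kernel congruences of the two face maps $[P,X_1]\to[P,X_0]$. If $x$ and $y$ lie in the same component, then the degenerate edges at $x$ and $y$ are related by $\alpha\vee\beta$. So they are the ends of a sequence of $n+1$ edges in which consecutive members share a vertex. Hence $m=2n$ will do.

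$2\Rightarrow3$ is clear.

$3\Rightarrow1$. Let $\alpha,\beta$ be congruences on a $\T_P$-algebra $B$. The relation $\rho=\alpha\beta$ is a reflexive graph of algebras on $B$. Two elements related by $\alpha\vee\beta$ are joined in $\rho$ by a path of some length $k$. Since $[P,J_k\otimes P]$ is degreewise free on $J_k$, this path extends to a homomorphism of reflexive graphs of algebras. So the two elements are joined by a path of length $m$. Thus $\alpha\vee\beta$ is the product $\rho\rho^{-1}\rho\cdots$ with $m$ factors, which is $\alpha\beta\alpha\cdots$ with $m+1$ factors. By symmetry, $\T_P$ is $(m+1)$-permutable.
\end{proof}

\begin{THM}\label{PERM}
Let $\cS$ and the weak factorization system be as in Theorem~\ref{MAIN}. The following are equivalent.
\begin{enumerate}
\item $\Cof$ and $\Fib$ are part of a model structure in which $f$ is a weak equivalence if and only if $|\Hom(P,f)|$ is an equivalence for every projective $P$.
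\item Every projective is permutable.
\item Every collapse is a homotopy equivalence.
\item For every $X\in\sS$, the functor $P\mapsto|\Hom(P,X)|$ takes coproducts of projectives to products of spaces.
\end{enumerate}
In this case every test family yields the model structure in 1.
\end{THM}

If all simplicial objects are fibrant, then Lemma~\ref{DIAM}, 2.\ holds for all projectives with $m=1$, so the theorem applies.

\begin{proof}
$2\Rightarrow3$. Put $T=A\amalg\coprod_kJ_k\otimes Q_k$ and $Q=\coprod_kQ_k$. Let $m$ be the bound of Lemma~\ref{DIAM}, 2.\ for the projective $Q$. For each $k$ define two morphisms $u,v:J_k\otimes Q\to T$ as follows. The morphism $v$ is the projection to $Q$, followed by the inclusion of $Q$ at the vertices $0$. The morphism $u$ is the coproduct injection on the summand $J_k\otimes Q_k$, and agrees with $v$ on the other summands.

The identity of $J_k$ is homotopic to the constant map $0$. So $u$ and $v$ lie in the same component of $[Q,T^{J_k}]$, and are joined by a path of length $m$. This path is represented by a homotopy of length $m$. (For an $\infty$-category, use that $\pi_0$ of a fibre product of spaces surjects onto the fibre product of the sets of components.) Restrict this homotopy to $J_k\otimes Q_k$, take the sum over $k$, and add the constant homotopy on $A$. We obtain a homotopy $J_m\otimes T\to T$ from the identity to the composite of the collapse and its section.

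$3\Rightarrow1$. The interval condition holds for every test family, and Theorem~\ref{MAIN} applies. This also proves the last assertion.

$1\Rightarrow4$. We may replace $X$ by a weakly equivalent fibrant object. For each projective $P$, the morphism of simplicial spaces $\Hom(P,X)\to|\Hom(P,X)|$ is then a fibration. It is trivial by Proposition~\ref{APP}, 2. Products of surjections of spaces are surjective. Hence
\[ \Hom\Bigl(\coprod_iP_i,X\Bigr)=\prod_i\Hom(P_i,X)\longrightarrow\prod_i|\Hom(P_i,X)| \]
is a trivial fibration, and its realization is an equivalence.

$4\Rightarrow2$. Let $P$ be projective, and put $Q=\coprod_{k\ge1}P$ and $T=\coprod_{k\ge1}J_k\otimes P$. The end points of the $J_k$ define two vertices of $[Q,T]$. Their restrictions to each summand of $Q$ lie in the same component. By 4, the vertices themselves lie in the same component, so they are joined by a path of some length $m$. Restrict this path to the $k$-th summand of $Q$, and compose with a retraction $T\to J_k\otimes P$ which sends the other intervals to a vertex. This verifies Lemma~\ref{DIAM}, 3.
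\end{proof}

\begin{COR}\label{MONAD}
Let $\cS$ be the category of algebras over an arbitrary monad on sets, and let $\cR$ be the class of surjections. The following are equivalent.
\begin{enumerate}
\item Quillen's model structure exists with weak equivalences tested on all projectives.
\item For some $n$ the monad has operations satisfying \eqref{HMID}.
\item For every family $(X_i)$ of simplicial algebras, the map $|\prod_iX_i|\to\prod_i|X_i|$ is an equivalence of spaces.
\end{enumerate}
The weak equivalences are then those of the underlying simplicial sets.
\end{COR}
\begin{proof}
The category $\cS$ is complete and cocomplete. Its projectives are the retracts of sums of copies of the free algebra $P$ on one generator, and $\T_P$ consists of the finitary operations of the monad. For fixed $n$, natural operations satisfying \eqref{HMID} pass to products and retracts of functors. So $1\Leftrightarrow2$ and the last assertion follow from Theorem~\ref{PERM}.

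For $2\Rightarrow3$, apply Theorem~\ref{PERM}, 4.\ to the product category $\prod_i\cS$ and to the projectives given by $P$ in one factor and the initial object in the others. For $3\Rightarrow2$, take $X_k=J_k\otimes P$. Then 3 on $\pi_0$ gives Lemma~\ref{DIAM}, 3.
\end{proof}

\begin{EX}
\begin{enumerate}
\item The theory of sets is not $n$-permutable for any $n$. Hence, in the case of small generators, it is essential that weak equivalences are tested on the small projectives only, as is done in \cite{Hor}.
\item Consider the monad which assigns to a set $I$ the smallest set of functions $\{0,1\}^I\to\{0,1\}$ containing the projections and closed under the difference $x\setminus y=x\wedge\neg y$ and under arbitrary non-empty infima. The operations $t_1=x\setminus(y\setminus z)$ and $t_2=z\setminus(y\setminus x)$ satisfy \eqref{HMID} with $n=3$, so the model structure exists. The monad has operations depending on arbitrarily many variables. It has no Mal'cev operation, because each of its operations is bounded above by a projection. So neither of Quillen's hypotheses holds.
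\item The interval condition is checked for one test functor at a time, so the reasons for it may be mixed. Let $\cS$ be the category of homomorphisms $M\to G$ from a monoid to a compact Hausdorff group, with the componentwise surjections and the two forgetful functors. Coproducts are formed componentwise, and the components of projectives are projective. The first component of a collapse is a weak equivalence by Example~\ref{EXAMPLES}, 1., and the second by Theorem~\ref{PERM}. So the model structure exists.
\end{enumerate}
\end{EX}

\section{Resolution model categories}

Let $\mathcal C$ be a complete and cocomplete proper model category, and let $\cS$ be its $\infty$-categorical localization. A weak factorization system of projective type on $\cS$ is specified by a class of projectives in the homotopy category of $\mathcal C$. Fix such a system and a test family. For projectives which are cogroups, results of the following kind are proved in \cite{DKS} and, in dual form, in \cite{Bou}.

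\begin{THM}\label{RES}
Call a morphism of $\mathcal C^{\Delta^{\mathrm{op}}}$ a weak equivalence if its image in $\sS$ lies in $\cW$. Call it a cofibration, resp.\ a fibration, if it is one in the Reedy structure and its image lies in $\Cof$, resp.\ $\Fib$. These classes form a model category structure if and only if the interval condition holds.

In particular they do so if weak equivalences are tested on a generating class of $\N$-small projectives of $\cS$, or if all projectives are permutable.
\end{THM}
\begin{proof}
The Reedy structure on $\mathcal N=\mathcal C^{\Delta^{\mathrm{op}}}$ is proper, and its localization is $\sS$ \cite[Theorem 7.9.8]{Cis}. Localization commutes with slicing over a fibrant object \cite[Corollary 7.6.13]{Cis}. In a right proper model category, weakly equivalent objects have Quillen equivalent slices \cite[\S2]{Rez}, so the fibrancy is not needed. Combine this with the dual statement. For each $A\to Y$ in $\mathcal N$, the model category $\mathcal N_{A//Y}$ of its factorizations then localizes to the $\infty$-category of factorizations of its image. This has two consequences.

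First, every factorization of the image is represented by a cofibrant and fibrant object of $\mathcal N_{A//Y}$, that is, by a Reedy cofibration followed by a Reedy fibration.

Second, consider a square from a Reedy cofibration $A\to B$ to a Reedy fibration $X\to Y$ whose image in $\sS$ has a filler. The filler is a morphism from the cofibrant object $B$ to the fibrant object $X$ in the localization of $\mathcal N_{A//Y}$. So it is represented by a filler in $\mathcal N$.

If the interval condition holds, the factorization and lifting axioms thus follow from Theorem~\ref{MAIN}, and the other axioms are clear. Conversely, represent $A$ and the $Q_n$ by cofibrant objects. The section of the collapse is then represented by a Reedy cofibration. By \ref{FIB} and the second consequence, it has the left lifting property with respect to all fibrations. If the model structure exists, it is therefore a weak equivalence.
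\end{proof}

\section{A weak factorization system which does not lift}\label{COUNTER}

Let $\cS$ be the category of triples $(S,M,N)$ consisting of a set and two abelian groups, equipped with a homomorphism
\[ \F_2[S^{\N}]\otimes M\longrightarrow N. \]
This is a three-sorted variety with operations of countable arity, and so is locally presentable. Let $\cR$ consist of the morphisms which are surjective in each sort. It is of projective type, and fibrations and trivial fibrations are detected sort by sort. By the small object argument, both transported weak factorization systems of \cite[\S4]{Hor} exist on $\sS$.

\begin{PROP}
There is no model structure on $\sS$ with cofibrations $\Cof$ and fibrations $\Fib$.
\end{PROP}
\begin{proof}
Let $K=\bigcup_nJ_n$ be the infinite zigzag, and let $K\subset K'$ be an anodyne inclusion into a Kan complex. Then $(K')^{\N}$ is connected, whereas $K^{\N}$ is not. So the simplicial vector space
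\[ V=\F_2[(K')^{\N}]\,/\,\F_2[K^{\N}] \]
has $\pi_*V\ne0$. The morphism of free objects $(K,0,0)\to(K',0,0)$ lies in ${}^\Box\Fib$. For every simplicial abelian group $M$, so does its push-out
\[ (K,M,0)\longrightarrow(K',M,V\otimes M). \]
Let $M\to\Z/2$ be a free simplicial resolution, and consider
\[ \xymatrix{ (K,M,0)\ar[r]\ar[d] & (K',M,V\otimes M)\ar[d]\\ (K,\Z/2,0)\ar[r] & (K',\Z/2,V). } \]
In a model structure as in the statement, the horizontal morphisms would be trivial cofibrations and the left one would be a trivial fibration. The right one is a fibration, because surjections of simplicial abelian groups are Kan fibrations. By 2-out-of-3 it would lie in $\Cof^\Box=\Tfib$.

However, $\pi_*(M/2)$ is $\F_2$ in degrees $0$ and $1$. By the K\"unneth formula, the kernel of $\pi_*(V\otimes M)\to\pi_*V$ is $\pi_{*-1}V$, which is not zero. This is a contradiction.
\end{proof}

\appendix
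\section{Simplicial objects in an $\infty$-topos}

\begin{PAR}\label{CITED}
Let $\cX$ be a hypercomplete $\infty$-topos. Define fibrations and trivial fibrations of simplicial objects as in \ref{FIB}, with the surjections in the role of $\cR$. The statements made there about \eqref{MATCH} remain valid, since they use only closure under composition, base change and retracts. We quote two results.
\begin{enumerate}
\item[(i)] If $X\to F$ is a trivial fibration with $F$ constant, that is, a hypercovering of $F$, then $|X|\to F$ is an equivalence \cite[Theorem 6.5.3.12]{HTT}.
\item[(ii)] Realization preserves pull-backs along fibrations \cite[Theorem A.5.4.1]{SAG}.
\end{enumerate}
For constant $F$ and a finite weakly contractible simplicial set $K$, the diagonal $F\to F(K)$ is an equivalence. In particular constant objects are fibrant, and every morphism from a fibrant object to a constant one is a fibration.
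\end{PAR}

\begin{PAR}\label{DISCS}
Using the last vertex map, put
\[ C_{n,k}=\Sd^k\Delta_n\amalg_{\Sd^k\partial\Delta_n}\partial\Delta_n, \]
and let $D_{n,k}$ be the cone on $C_{n,k}\cup_{\partial\Delta_n}\Delta_n$. Both are finite and weakly contractible.

For a morphism $X\to F$ with $F$ constant put $U_n=X(\partial\Delta_n)\times_{F(\partial\Delta_n)}F$. If $K\supset\partial\Delta_n$ is finite and weakly contractible, then restriction and $X(K)\to F(K)\simeq F$ define a morphism $X(K)\to U_n$. These morphisms are compatible with inclusions of such $K$.
\end{PAR}

The following facts are classical for simplicial sets. For related statements in this generality see \cite[\S A.5]{SAG} and \cite{MG}. We include a proof of the form that we need.

\begin{PROP}\label{APP}
\begin{enumerate}
\item For any simplicial object $X$ of $\cX$ and $F=|X|$, the morphism $\coprod_kX(C_{n,k})\to U_n$ is surjective for all $n$.
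\item A fibration $f:X\to Y$ is trivial if and only if $|f|$ is an equivalence.
\end{enumerate}
\end{PROP}
\begin{proof}
For a fibration $f$ let $f':X'\to Y_0$ be its pull-back to the constant object $Y_0$. By (ii), $|f'|$ is the pull-back of $|f|$ along the surjection $Y_0\to|Y|$. So $|f|$ is an equivalence if and only if $|f'|$ is one. Together with (i), this proves the ``only if'' part of 2.

We prove 1, first for a simplicial set $X$ regarded as a simplicial space. A component of $U_n$ is represented by a map $a:\partial\Delta_n\to X$ and an extension $b:\Delta_n\to\Ex^\infty X$. The map $b$ factors through some $\Ex^kX$. By adjunction, $a$ and $b$ define a map $c:C_{n,k}\to X$, and $b$ is the image under $\Ex^k(c)$ of a filler of $\partial\Delta_n$ in $\Ex^kC_{n,k}$. Since $C_{n,k}$ is weakly contractible, $c$ maps to the given component.

For a simplicial space $X$, the construction in Lemma~\ref{SKEL}, with the discrete spaces as projectives, gives a trivial fibration $\widetilde X\to X$ from a simplicial set. It induces an equivalence on realizations and a surjection $\widetilde X(\partial\Delta_n)\to X(\partial\Delta_n)$. So 1 holds for spaces, and hence objectwise for presheaves of spaces. Finally, $\cX$ is a left exact localization of an $\infty$-category of presheaves. The localization preserves all the constructions in 1 as well as surjections, and $X$ is the localization of its underlying simplicial presheaf. This proves 1.

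Now let $f$ be a fibration such that $|f|$ is an equivalence. Then $X'$ is fibrant and $|X'|\simeq Y_0$. The morphisms $X'(D_{n,k})\to X'(C_{n,k})$ are surjective, and $X'(D_{n,k})\to U_n$ factors through $X'_n$. By 1, $f'$ is a trivial fibration.

Consider a lifting problem for $\partial\Delta_n\subset\Delta_n$ against $f$, parametrized by an object of $\cX$. Compose its simplex in $Y$ with the homotopy $\Delta_n\times\Delta_1\to\Delta_n$ from the constant map $0$ to the identity. Extend the given lift on $\partial\Delta_n\times\{1\}$ successively over
\[ \partial\Delta_n\times\Delta_1,\qquad\Delta_n\times\{0\},\qquad\Delta_n\times\Delta_1. \]
Each extension exists after pulling back along a surjection onto the parameter object: the first and third because $f$ is a fibration, and the second because $f'$ is trivial. Restriction to $\Delta_n\times\{1\}$ solves the problem. Hence $f$ is a trivial fibration.
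\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} W.~Balderrama and P.~Pstr\k{a}gowski. Unstable synthetic deformations I: Malcev theories. arXiv:2601.08802, 2026.
\bibitem{Bou} A.~K.~Bousfield. Cosimplicial resolutions and homotopy spectral sequences in model categories. \emph{Geom. Topol.} 7 (2003), 1001--1053.
\bibitem{CKP} A.~Carboni, G.~M.~Kelly and M.~C.~Pedicchio. Some remarks on Maltsev and Goursat categories. \emph{Appl. Categ. Structures} 1 (1993), 385--421.
\bibitem{CH} J.~D.~Christensen and M.~Hovey. Quillen model structures for relative homological algebra. \emph{Math. Proc. Cambridge Philos. Soc.} 133 (2002), 261--293.
\bibitem{Cis} D.-C.~Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.
\bibitem{DKS} W.~G.~Dwyer, D.~M.~Kan and C.~R.~Stover. An $E^2$ model category structure for pointed simplicial spaces. \emph{J. Pure Appl. Algebra} 90 (1993), 137--152.
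\bibitem{GHSS} N.~Gambino, S.~Henry, C.~Sattler and K.~Szumi\l o. The effective model structure and $\infty$-groupoid objects. \emph{Forum Math. Sigma} 10 (2022), e34.
\bibitem{HM} J.~Hagemann and A.~Mitschke. On $n$-permutable congruences. \emph{Algebra Universalis} 3 (1973), 8--12.
\bibitem{Hor} F.~H\"ormann. Model category structures on simplicial objects. arXiv preprint, 2021.
\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.
\bibitem{SAG} J.~Lurie. \emph{Spectral Algebraic Geometry}. Book manuscript, 2018.
\bibitem{MG} A.~Mazel-Gee. Model $\infty$-categories I: some pleasant properties of the $\infty$-category of simplicial spaces. arXiv:1412.8411, 2014.
\bibitem{Qui} D.~G.~Quillen. \emph{Homotopical Algebra}. Lecture Notes in Mathematics 43, Springer, 1967.
\bibitem{Rez} C.~Rezk. Every homotopy theory of simplicial algebras admits a proper model. \emph{Topology Appl.} 119 (2002), 65--94.
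\bibitem{Voe} V.~Voevodsky. Simplicial radditive functors. \emph{J. K-Theory} 5 (2010), 201--244.
\end{thebibliography}

\end{document}
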